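\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Linear Interpolation of Power Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burkart and Lazebnik constructed entire functions which, after a quasiconformal change of variable, coincide with prescribed monomials on large annuli, and whose singular values are known explicitly. We give a short proof of their theorem that uses no quasiconformal folding. The passage from $z^n$ to $z^M$ is made by one formula, valid for all $M>n$: join the two boundary circles of a thin annulus by logarithmic spirals, and interpolate the boundary values linearly along each spiral. The dilatation is at most $200(M/n)^2$, and the critical points are found by counting.
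\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{introduction}

Many examples in transcendental dynamics are entire functions that look like monomials of increasing degree on a sequence of annuli. Baker's function with a wandering domain \cite{Bak76} is of this kind. Such behavior can be arranged with an infinite product, but the critical values of a product are hard to locate. Burkart and Lazebnik \cite{BL23} showed that the monomials and the singular values can be controlled at the same time, and used this in \cite{BL21} to construct transcendental Julia sets of Hausdorff dimension $1$. The purpose of this paper is to give a simpler proof of their theorem. We first recall its hypothesis.

\begin{definition}\label{permissible}
A strictly increasing sequence $(M_j)_{j=1}^\infty$ of positive integers and a sequence $(r_j)_{j=1}^\infty$ of positive reals are called \emph{permissible} if
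\begin{equation}
r_{j+1}\geq \exp(\pi/M_j)\cdot r_j \textrm{ for all } j,\qquad r_j\rightarrow\infty,\qquad \Lambda:=\sup_j\frac{M_{j+1}}{M_j}<\infty.
\end{equation}
\end{definition}

\begin{thmx}\label{mainthm}
Let $(M_j)_{j=1}^\infty$, $(r_j)_{j=1}^\infty$ be permissible and $c\in\mathbb{C}\setminus\{0\}$. Put $r_0:=0$ and
\begin{equation}\label{c_defn}
c_1:=c,\qquad c_{j+1}:=c_j\cdot r_j^{M_j-M_{j+1}} \textrm{ for } j\geq1.
\end{equation}
There are an entire function $f$ and a $200\Lambda^2$-quasiconformal homeomorphism $\phi:\mathbb{C}\rightarrow\mathbb{C}$ with the following properties.
\begin{enumerate}
\item For every $j\geq1$, we have $f\circ\phi(z)=c_jz^{M_j}$ on $r_{j-1}\cdot\exp(1/M_j)\leq|z|\leq r_j$.
\item If $\sum_j M_j^{-1}<\infty$, then $\phi(z)/z\rightarrow1$ as $z\rightarrow\infty$.
\item The function $f$ has no finite asymptotic values. Its singular values are exactly the following critical values: $-c_jr_j^{M_j}$ for every $j\geq1$; $+c_jr_j^{M_j}$ for every $j$ with $M_{j+1}-M_j\geq2$; and $0$ if $M_1\geq2$.
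\end{enumerate}
\end{thmx}

\begin{rem}\label{Theorem_remark}
Theorem \ref{mainthm} contains Theorem A of \cite{BL23}. There, (1) is asserted on the smaller annuli $r_{j-1}\cdot\exp(\pi/M_{j-1})\leq|z|\leq r_j$, and the dilatation bound is not explicit. Conclusion (3) is stated there in the form that $f$ has no singular values other than the critical values $\pm c_jr_j^{M_j}$. The two qualifications in (3) apply to that construction as well: (1) forces $0$ to be a critical value when $M_1\geq2$, and raising the degree by one creates only one critical point. We also list the critical points and zeros of $f$ (Proposition \ref{listing}), and obtain the version of the theorem for a disc (Theorem \ref{mainthm2}).
\end{rem}

The difficulty in Theorem \ref{mainthm} is to connect $z^n$ to $z^M$ across an annulus of width $O(1/n)$, by a quasiregular map which branches only over $\pm1$ and whose dilatation is bounded in terms of $M/n$. Earlier, Kisaka and Shishikura \cite{KS08} had raised the degree by one at a time, across wide annuli. The solution in \cite{BL23} adapts Bishop's \emph{quasiconformal folding} \cite{Bis15a}, \cite{Bis15b} (see \cite{Rip26} for a recent account). The annulus is slit, and then unfolded by a piecewise linear map built from two compatible triangulations. After a power map is applied, the two sides of each slit no longer match, so they are reglued by an auxiliary quasiconformal map, used on selected preimages of its support. One more homeomorphism is needed when $n$ does not divide $M$. The three-dimensional interpolation of \cite{BFN24} also unfolds and reglues, and we know of no earlier proof of the theorem that avoids these steps.

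Our proof has none of them. Move one point around each boundary circle of the annulus, join the two points by a logarithmic spiral, and map this spiral linearly onto the segment from the value of $z^n$ at its inner end to the value of $z^M$ at its outer end. The outer value must make $M$ turns while the inner value makes only $n$. So we let the two values turn together, with equal arguments, except that $M-n$ times the inner value waits at $\pm1$ while the outer one makes a full turn. This describes the whole map. Its dilatation is estimated by differentiating once. Each wait produces a critical point, and the Riemann--Hurwitz formula shows that there are no others.

Linear interpolation between two curves is a standard way of building quasiconformal homeomorphisms; see \cite[Theorem A.1]{MPS20} and \cite[Section 6]{BiL23}. The point here is that a parametrization with waits makes the same device produce the branching too. Geometrically, a wait attaches a slit disc along a cut, which is the classical way to add a sheet to a Riemann surface, and our map on that sheet is a variant of the winding map \cite[I.3.1]{Ric93}. The even spacing of the waits plays the role of the matching of partitions in \cite{Bis15b}. The passage from the interpolation to an entire function follows \cite{BL23}, except for the counting argument.

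Section \ref{preliminaries} states the two classical theorems on quasiconformal mappings that we use. The interpolation is constructed in Section \ref{interpolation_section}, and Theorem \ref{mainthm} is deduced in Section \ref{Entire_function_section}.

\section{Preliminaries}
\label{preliminaries}

\begin{definition}\label{qr_defn}
A continuous map $h\in W^{1,2}_{\mathrm{loc}}(\Omega)$ of a plane domain $\Omega$ into $\mathbb{C}$ is \emph{$K$-quasiregular} if $\|Dh\|^2\leq K\cdot J_h$ almost everywhere. Here $\|Dh\|$ is the operator norm of the differential and $J_h$ is the Jacobian. A $K$-quasiregular homeomorphism is called \emph{$K$-quasiconformal}.
\end{definition}

\begin{notation}
We write $E(s):=\exp(2\pi is)$, and reserve the letter $e$ for $\exp(1)$. The \emph{singular values} of a holomorphic function are the points in the closure of the set of its critical values and finite asymptotic values.
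\end{notation}

The first result combines the Measurable Riemann Mapping Theorem with the Sto\"ilow factorization \cite[Theorems 5.3.4 and 5.5.1]{AIM09}.

\begin{thm}\label{MRMT}
Let $\Omega$ be the plane or a disc centered at $0$, and let $h:\Omega\rightarrow\mathbb{C}$ be $K$-quasiregular. Then $h=f\circ\phi$, where $f$ is holomorphic in $\Omega$ and $\phi:\Omega\rightarrow\Omega$ is a $K$-quasiconformal homeomorphism with $\phi(0)=0$. The map $\phi$ is conformal on every open set on which $h$ is holomorphic and non-constant.
\end{thm}

The second is the Teichm\"uller--Wittich--Belinskii Theorem \cite[Chapter V, Theorem 6.1]{LV73}, in a special case and with the base point moved to $\infty$.

\begin{thm}\label{TWB}
Let $\phi:\mathbb{C}\rightarrow\mathbb{C}$ be quasiconformal, and conformal outside a closed set $X$ with $\int_X|z|^{-2}\,\mathrm{d}A(z)<\infty$, where $\mathrm{d}A$ is area measure. Then $\phi(z)/z$ has a finite, non-zero limit as $z\rightarrow\infty$.
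\end{thm}

\section{Interpolation along Spirals}
\label{interpolation_section}

Throughout this Section we fix integers $1\leq n<M$ and put $\lambda:=M/n$. At time $s$, the outer value will have made $s$ turns and the inner value $a(s)$ turns, where $a$ is the following staircase.

\begin{definition}\label{staircase}
The \emph{nodes} are the points $-\frac12,\frac12,1,2,\dots,M-1$ and their translates by $M\mathbb{Z}$. A \emph{step} is a closed interval between consecutive nodes. Let $a:\mathbb{R}\rightarrow\mathbb{R}$ be affine on each step, with
\begin{equation}
a(\pm\tfrac12)=-\tfrac12,\qquad a(k)=\lfloor k/\lambda\rfloor \textrm{ for } k=1,\dots,M-1,\qquad a(s+M)=a(s)+n.
\end{equation}
A \emph{pause} is a step on which $a$ is constant. We let $\mathcal{P}$ be the set of pauses in the period $[-\frac12,M-\frac12]$.
\end{definition}

\noindent The half-integer nodes serve only to make both signs appear in Theorem \ref{mainthm}(3).

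\begin{prop}\label{staircase_prop} The function $a$ has the following properties.
\begin{enumerate}
\item Away from the nodes, $a'\in\{0,1\}$ and $a'(s)E(a(s))=a'(s)E(s)$.
\item For all $s$, we have $0\leq s-\lambda a(s)<\lambda$.
\item The set $\mathcal{P}$ has $M-n$ elements. We have $E(a)=-1$ on one of them and $E(a)=1$ on the others. At the midpoint $s$ of a pause, $E(s)=-E(a(s))$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\lambda>1$, we have $a(1)=0$ and $a(M-1)=n-1$. So the period consists of the pause $[-\frac12,\frac12]$, the steps $[\frac12,1]$ and $[M-1,M-\frac12]$ of slope $1$, and the steps $[k,k+1]$ with $1\leq k\leq M-2$, of slope $0$ or $1$. A step of slope $1$ has an endpoint where both $s$ and $a(s)$ are integers, so $E(a(s))=E(s)$ on that step. This gives (1). The inequalities (2) hold at the nodes, hence everywhere. Every pause has length $1$, and $a$ increases by $n$ over a period of length $M$, so there are $M-n$ pauses in $\mathcal{P}$. The rest of (3) can be read off from the list of steps.
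\end{proof}

\begin{definition}\label{g_defn}
For $0\leq t\leq1$ and $s\in\mathbb{R}$, let
\begin{align}
Z(t,s)&:=\exp(t/M)\cdot E\left((1-t)\frac{a(s)}{n}+t\frac{s}{M}\right),\label{Z_defn}\\
W(t,s)&:=(1-t)\cdot E(a(s))+t\cdot eE(s).\label{W_defn}
\end{align}
We define $g=g_{n,M}:\mathbb{C}\rightarrow\mathbb{C}$ by
\begin{equation}\label{g_formula}
g(z):=\begin{cases}
z^n & \textrm{if } |z|\leq1,\\
W(t,s) & \textrm{if } z=Z(t,s),\\
z^M & \textrm{if } |z|\geq\exp(1/M).
\end{cases}
\end{equation}
\end{definition}

\begin{prop}\label{well_defined}
The map $g$ is well defined and continuous.
\end{prop}

\begin{proof}
Both $Z$ and $W$ are continuous on the compact cylinder $[0,1]\times(\mathbb{R}/M\mathbb{Z})$. For fixed $t$, the expression inside $E$ in (\ref{Z_defn}) is non-decreasing in $s$, is strictly increasing if $t>0$, and gains $1$ over a period. So $Z$ maps the cylinder onto the annulus $1\leq|z|\leq\exp(1/M)$, and is injective where $t>0$. Also
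\[
W(0,s)=Z(0,s)^n\qquad\textrm{and}\qquad W(1,s)=Z(1,s)^M.
\]
Hence $W$ is constant on the fibers of the quotient map $Z$. It therefore descends to a continuous map of the annulus, which agrees with the two powers on the boundary.
\end{proof}

\begin{prop}\label{quasiregular}
The map $g$ is $200\lambda^2$-quasiregular in $\mathbb{C}$.
\end{prop}

\begin{proof}
As $g$ is holomorphic near $0$, it suffices to consider $G(\zeta):=g(\exp(\zeta/M))$, where $\zeta=x+iy$. This map is holomorphic off the strip $0\leq x\leq1$. In the strip,
\[
G(x+iy)=W(t,s),\qquad\textrm{where } x=t \textrm{ and } y=2\pi\big((1-t)\lambda a(s)+ts\big).
\]
The straight segments on which $s$ is a node cut the strip into a locally finite family of triangles and trapezoids, one for each step. In the interior of each piece, $(t,s)$ are smooth coordinates, because $y_s=2\pi((1-t)\lambda a'+t)>0$. By the chain rule and Proposition \ref{staircase_prop}(1),
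\begin{align*}
y_sG_y&=W_s=2\pi i\big((1-t)a'+te\big)E(s),\\
G_x+y_tG_y&=W_t=\big(e-E(a-s)\big)E(s).
\end{align*}
Thus $G_y=ipE(s)$ and $G_x=(q-ipy_t)E(s)$, where
\[
p:=\frac{(1-t)a'+te}{(1-t)\lambda a'+t}\qquad\textrm{and}\qquad q:=e-E(a-s).
\]
Termwise comparison of the numerator and denominator gives $1/\lambda\leq p\leq e$. Moreover $|q|\leq4$ and $\operatorname{Re}q\geq e-1$, while $y_t=2\pi(s-\lambda a)$ lies in $[0,2\pi\lambda)$ by Proposition \ref{staircase_prop}(2). Therefore
\[
|G_y|=p,\qquad |G_x|\leq4+2\pi\lambda p\leq11\lambda p,\qquad J_G=\operatorname{Im}\big(\overline{G_x}G_y\big)=p\operatorname{Re}q\geq(e-1)p,
\]
and so
\begin{equation}\label{dilatation}
\|DG\|^2\leq|G_x|^2+|G_y|^2\leq122\lambda^2p^2\leq\frac{122e}{e-1}\,\lambda^2J_G\leq200\lambda^2J_G.
\end{equation}
Since $p\leq e$, the derivatives of $G$ are bounded in each piece. The pieces are convex and $G$ is continuous, so $G$ is locally Lipschitz in $\mathbb{C}$. Hence $G\in W^{1,2}_{\mathrm{loc}}$, and (\ref{dilatation}) completes the proof.
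\end{proof}

\begin{rem}
The bound on $y_t$ is where the even spacing of the pauses is used. In Proposition 3.20 of the arXiv version of \cite{BL23}, the sectors that receive an additional sheet form a single block. For $M=3n/2$, the correcting homeomorphism there must then absorb an angle $\pi/3$ within logarithmic width $\pi/n$, and its dilatation grows with $n$. Those sectors should be evenly spaced as well.
\end{rem}

It remains to exhibit branched points and zeros of $g$. For a pause $I\in\mathcal{P}$ with midpoint $s_I$, consider the spiral $\gamma_I(t):=Z(t,s_I)$ and the points
\begin{equation}\label{points}
v_I:=\gamma_I(0)=E\big(a(s_I)/n\big),\qquad u_I:=\gamma_I\left(\frac{1}{e+1}\right).
\end{equation}

\begin{prop}\label{branching}
The $M-n$ points $u_I$ are distinct zeros of $g$. We have $g(v_I)=-1$ for one $I\in\mathcal{P}$, and $g(v_I)=1$ for the others. If $v=v_I$ for $d\geq1$ pauses $I\in\mathcal{P}$, then every neighborhood of $v$ contains $d+1$ distinct points at which $g$ takes the same value.
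\end{prop}

\begin{proof}
By Proposition \ref{staircase_prop}(3), the values $g(v_I)=v_I^n=E(a(s_I))$ are as stated, and
\[
g(\gamma_I(t))=\big(1-(e+1)t\big)\cdot v_I^n.
\]
In particular $g(u_I)=0$. For fixed $t>0$, the points $\gamma_I(t)$, $I\in\mathcal{P}$, are distinct and lie outside the unit disc. For small $t>0$, take the $d$ points $\gamma_I(t)$ with $v_I=v$, together with the point $(1-(e+1)t)^{1/n}\cdot v$ of the unit disc. These $d+1$ points have the same image, and they tend to $v$ as $t\rightarrow0$.
\end{proof}

\section{Entire Functions}
\label{Entire_function_section}

We now place a rescaled copy of the interpolation along each circle $|z|=r_j$. Let $(M_j)$, $(r_j)$ and $(c_j)$ be as in Theorem \ref{mainthm}, and put
\[
g_j:=g_{M_j,M_{j+1}},\qquad \rho_j:=c_jr_j^{M_j},\qquad r_j':=r_j\cdot\exp(1/M_{j+1}).
\]
Write $\mathcal{P}_j$ for the set $\mathcal{P}$ belonging to $g_j$. By (\ref{c_defn}) and permissibility, for $j\geq1$ we have $r_j<r_j'<r_{j+1}$ and
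\begin{equation}\label{rho_growth}
|\rho_{j+1}/\rho_j|=(r_{j+1}/r_j)^{M_{j+1}}>\exp(\pi),\qquad\textrm{so that } \rho_j\rightarrow\infty.
\end{equation}

\begin{definition}\label{h_defn}
With $r_0'=0$ and $j$ ranging over the positive integers, define
\begin{equation}\label{h_formula}
h(z):=\begin{cases}
c_jz^{M_j} & \textrm{if } r_{j-1}'\leq|z|\leq r_j,\\
\rho_j\cdot g_j(z/r_j) & \textrm{if } r_j\leq|z|\leq r_j'.
\end{cases}
\end{equation}
\end{definition}

We have $\rho_j(z/r_j)^{M_j}=c_jz^{M_j}$ and $\rho_j(z/r_j)^{M_{j+1}}=c_{j+1}z^{M_{j+1}}$. So the formulas in (\ref{h_formula}) match, and in fact
\begin{equation}\label{overlap}
h(z)=\rho_j\cdot g_j(z/r_j)\qquad\textrm{for } r_{j-1}'\leq|z|\leq r_{j+1}.
\end{equation}
These annuli overlap, so $h$ is $200\Lambda^2$-quasiregular in $\mathbb{C}$ by Proposition \ref{quasiregular}. Write $h=f\circ\phi$ as in Theorem \ref{MRMT}.

\begin{prop}\label{listing}
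Listed according to multiplicity, the critical points of $f$ are $0$, taken $M_1-1$ times, and the points $\phi(r_jv_I)$ with $j\geq1$ and $I\in\mathcal{P}_j$. The zeros of $f$ are $0$, taken $M_1$ times, and the points $\phi(r_ju_I)$ with $j\geq1$ and $I\in\mathcal{P}_j$.
\end{prop}

\begin{proof}
Near $0$ we have $h(z)=cz^{M_1}$, so $f$ has local degree $M_1$ at $0$. By (\ref{overlap}) and Proposition \ref{branching}, each $\phi(r_ju_I)$ is a zero of $f$, and $f$ has local degree at least $d+1$ at a point that occurs $d$ times among the $\phi(r_jv_I)$. Thus every listed point has at least the stated multiplicity.

Fix $k$, and let $\Omega_k$ be the Jordan domain $\phi(\{|z|<r_k\})$. Since $h(z)=c_kz^{M_k}$ on $|z|=r_k$, the function $f$ maps $\partial\Omega_k$ exactly $M_k$ times around the circle $|w|=|\rho_k|$. By the maximum principle and the argument principle, $f$ is a proper map of degree $M_k$ from $\Omega_k$ onto the disc $|w|<|\rho_k|$. So $f$ has $M_k$ zeros in $\Omega_k$ and, by the Riemann--Hurwitz formula, $M_k-1$ critical points there. The origin and the listed points with $j<k$ lie in $\Omega_k$, and they already account for all of these, because
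\[
M_1+\sum_{j<k}(M_{j+1}-M_j)=M_k.
\]
The domains $\Omega_k$ exhaust the plane, so both lists are complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Conclusion (1) is the first line of (\ref{h_formula}).

For (2), note that $\phi$ is conformal outside the union $X$ of the annuli $r_j\leq|z|\leq r_j'$, $j\geq1$, and that
\[
\int_X\frac{\mathrm{d}A(z)}{|z|^2}=2\pi\sum_{j=1}^\infty\frac{1}{M_{j+1}}.
\]
If the sum converges, then $\phi(z)/z$ tends to some $\kappa\in\mathbb{C}\setminus\{0\}$ by Theorem \ref{TWB}. Replacing $\phi$ by $\phi/\kappa$ and $f(z)$ by $f(\kappa z)$ gives (2), and leaves $f\circ\phi$ unchanged.

For (3), we have $f(\phi(r_jv_I))=\rho_j\cdot g_j(v_I)$. By Propositions \ref{branching} and \ref{listing}, the critical values of $f$ are therefore exactly those stated. They form a closed set by (\ref{rho_growth}). Finally, a curve tending to $\infty$ meets $\partial\Omega_k$ for all large $k$, and $|f|=|\rho_k|$ there. So $f$ is unbounded on every such curve, and has no finite asymptotic value.
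\end{proof}

\begin{rem}
If $M_{j+1}\leq2M_j$, then no two pauses of $g_j$ are adjacent, so the points $v_I$, $I\in\mathcal{P}_j$, are distinct and the corresponding critical points are simple. For larger ratios they can be multiple. In this respect, which plays no part in Theorem \ref{mainthm}, our function differs from the one described in \cite[Proposition 4.9]{BL23}.
\end{rem}

The same argument gives Theorem B of \cite{BL23}.

\begin{thmx}\label{mainthm2}
In the hypotheses of Theorem \ref{mainthm}, replace $r_j\rightarrow\infty$ by $r_j\rightarrow r_\infty<\infty$, and let $\Omega$ be the disc $|z|<r_\infty$. Then there are a holomorphic function $f:\Omega\rightarrow\mathbb{C}$ and a $200\Lambda^2$-quasiconformal homeomorphism $\phi:\Omega\rightarrow\Omega$ that satisfy conclusions (1) and (3).
\end{thmx}

\begin{proof}
Now (\ref{h_formula}) defines $h$ on $\Omega$, and we apply Theorem \ref{MRMT} there. The estimate (\ref{rho_growth}) still holds, and the domains $\Omega_k$ exhaust $\Omega$. So the proofs of Proposition \ref{listing} and of (1) and (3) apply, with curves tending to $\partial\Omega$ in place of curves tending to $\infty$.
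\end{proof}

\begin{thebibliography}{MPS20}

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bak76]{Bak76} I. N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem[Bis15a]{Bis15a} C. J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[Bis15b]{Bis15b} C. J. Bishop, \emph{Models for the Eremenko--Lyubich class}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 202--221.

\bibitem[BiL23]{BiL23} C. J. Bishop and K. Lazebnik, \emph{A geometric approach to polynomial and rational approximation}, arXiv:2301.02888.

\bibitem[BFN24]{BFN24} J. Burkart, A. N. Fletcher and D. A. Nicks, \emph{Interpolating quasiregular power mappings}, arXiv:2411.10190.

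\bibitem[BL21]{BL21} J. Burkart and K. Lazebnik, \emph{Transcendental Julia sets of minimal Hausdorff dimension}, arXiv:2109.05001.

\bibitem[BL23]{BL23} J. Burkart and K. Lazebnik, \emph{Interpolation of power mappings}, Rev. Mat. Iberoam. \textbf{39} (2023), 1181--1200. Statement numbers refer to arXiv:2101.04219.

\bibitem[KS08]{KS08} M. Kisaka and M. Shishikura, \emph{On multiply connected wandering domains of entire functions}, in: Transcendental dynamics and complex analysis, London Math. Soc. Lecture Note Ser. 348, Cambridge University Press, 2008, 217--250.

\bibitem[LV73]{LV73} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, second edition, Springer, 1973.

\bibitem[MPS20]{MPS20} D. Mart\'i-Pete and M. Shishikura, \emph{Wandering domains for entire functions of finite order in the Eremenko--Lyubich class}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 155--191.

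\bibitem[Ric93]{Ric93} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem[Rip26]{Rip26} P. J. Rippon, \emph{Quasiconformal folding -- a review of `Models for the Eremenko--Lyubich class'}, arXiv:2609.02806.

\end{thebibliography}

\end{document}
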